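\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\LP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Vanishing damping and blow-up for Oldroyd-B]{Unconditional vanishing damping limit for small data and finite-time blow-up for large data in the inviscid Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
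We study the inviscid Oldroyd-B model with stress diffusion and damping $a\in[0,1]$. For $d=2,3$, Cheng, Luo, Yang and Yuan proved a uniform-in-time vanishing damping limit for data that are small in $H^1\cap(B^1_{\infty,1}\times B^0_{\infty,1})$ and belong to $\dot B^{-d/2}_{2,\infty}$. We first remove both the $H^1$ hypothesis and the negative Besov hypothesis, in every dimension $d\ge2$. We then characterize the rate: for $0<\sigma\le d/2$ and $\sigma<2$, the $L^2$ error is $O(a^{\sigma/2})$ if and only if the data lie in $\dot B^{-\sigma}_{2,\infty}$. Finally we show that smallness cannot be removed. For the upper and lower convected models in $\R^2$, there are smooth compactly supported data whose solutions blow up in finite time for every $a\in[0,1]$. This answers the large-data regularity question in the negative for general symmetric stresses. The conformation tensor of these data is not positive.

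\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 35Q35, 76A10, 35B40, 35B44.

\noindent{\it Keywords}: Inviscid Oldroyd-B model; Vanishing damping limit; Finite-time blow-up.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the following inviscid, stress-diffusive version of Oldroyd's model \cite{O50} of a viscoelastic fluid in $\R^d$:
\begin{equation}\label{OB}
\left\{\begin{array}{l}
\pa_tu+u\cdot\na u+\na P=\dv\tau,\qquad \dv u=0,\\[1ex]
\pa_t\tau+u\cdot\na\tau+a\tau+Q(\na u,\tau)=D(u)+\Delta\tau,\\[1ex]
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $P$ and the symmetric stress $\tau$. We write $(\na u)_{ij}=\pa_ju_i$, denote by $D(u)$ and $\Omega$ the symmetric and antisymmetric parts of $\na u$, and set
\[
Q(\na u,\tau)=\tau\Omega-\Omega\tau-b\big(D(u)\tau+\tau D(u)\big),\qquad b\in[-1,1].
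\]
The values $b=1$ and $b=-1$ give the upper and lower convected models, whose conformation tensor is $\Id+2b\tau$. Sending the damping $a\in[0,1]$ to zero is the limit of infinite Weissenberg number.

We abbreviate $U=(u,\tau)$. Let $X$ be the space of such pairs, with $u$ divergence free and $\tau$ symmetric, for which
\[
\|U\|_X=\|U\|_{L^2}+\|(\na u,\tau)\|_{B^0_{\infty,1}}<\infty .
\]

\subsection{Historical review}\ \\
\textbf{(1) Small data with damping.} T. M. Elgindi and F. Rousset \cite{ER15} proved global regularity for $d=2$ and $H^s$ data, $s>2$, that are small in $H^1\cap X$. T. M. Elgindi and J. Liu \cite{EL15} treated $d=3$.\\
\textbf{(2) Small data without damping.} Global solutions were obtained in Sobolev spaces by P. Constantin, J. Wu, J. Zhao and Y. Zhu \cite{CWZZ}, and in critical Besov spaces by J. Wu and J. Zhao \cite{WZ22} and Z. Chen, L. Liu, D. Qin and W. Ye \cite{CLQY}. In an $L^p$ framework with $p\le4$, Z. Chen, M. Fei, L. Liu and J. Wu \cite{CFLW} characterized the time decay by a low-frequency Besov condition on the data.\\
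\textbf{(3) The limit $a\to0$.} The closest work is that of X. Cheng, Z. Luo, Z. Yang and C. Yuan \cite{CLYY}. For $d=2$ and $a>0$ they proved global existence when $\|U_0\|_X\le c(a)$. For $d=2,3$ they obtained a threshold independent of $a$ when the data are also small in $H^1$. Assuming further that $U_0\in\dot B^{-d/2}_{2,\infty}$, they proved convergence as $a\to0$ uniformly in time, with the $L^2$ rate $a^{d/4}$, which is attained by special solutions with $u=0$. For fractional diffusion see C. Liang, Z. Luo and Z. Yin \cite{LLY}.\\
\textbf{(4) Large data in two dimensions.} Solutions are global if $Q$ is deleted \cite{ER15}. They are also global if viscosity is added and the conformation tensor is nonnegative, by a theorem of P. Constantin and M. Kliegl \cite{CK12}. For \eqref{OB} itself, global regularity without smallness is stated as an open problem in \cite{CLYY}.

\subsection{Related models}
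Without stress diffusion, Maxwell-type fluids can change type and become ill-posed when the conformation tensor is not positive; see D. D. Joseph, M. Renardy and J.-C. Saut \cite{JRS}. In \eqref{OB} the diffusion caps the growth rate of short waves, and the problem is locally well-posed for either sign. For circular flows it becomes a parabolic system coupled to an ODE. Other systems of that type are known to blow up by a different mechanism \cite{MKSZ}. Oscillations at widely separated frequencies, which we use in the initial velocity, also underlie the singularity constructions of D. C\'ordoba and L. Mart\'inez-Zoroa \cite{CM}.

\subsection{The main results}
\begin{theo}[Global well-posedness and unconditional vanishing damping limit]\label{T1}
Let $d\ge2$ and $b\in[-1,1]$. There is $\ep_0=\ep_0(d)>0$ such that if $\|U_0\|_X\le\ep_0$, then for every $a\in[0,1]$ the solution $U^a$ of \eqref{OB} is global and $\sup_{t\ge0}\|U^a(t)\|_X\le C\|U_0\|_X$. Moreover,
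\[
\lim_{t\to\infty}\sup_{a\in[0,1]}\|U^a(t)\|_X=0,\qquad
\lim_{a\to0}\sup_{t\ge0}\|U^a(t)-U^0(t)\|_X=0 .
\]
\end{theo}

\begin{theo}[Characterization of the rate]\label{T2}
Let $U_0$ be as in Theorem \ref{T1}. For $0<\sigma\le d/2$ with $\sigma<2$, the following are equivalent:
\begin{itemize}
\item[(i)] $U_0\in\dot B^{-\sigma}_{2,\infty}$;
\item[(ii)] $\sup_{a\in[0,1]}\|U^a(t)\|_{L^2}=O(t^{-\sigma/2})$ as $t\to\infty$;
\item[(iii)] $\sup_{t\ge0}\|U^a(t)-U^0(t)\|_{L^2}=O(a^{\sigma/2})$ as $a\to0$.
\end{itemize}
If $U_0\in\dot B^{-d/2}_{2,\infty}$, $\tr\tau_0\in L^1$ and $\int\tr\tau_0\,dx+b\|u_0\|_{L^2}^2\ne0$, then
\begin{equation}\label{sat}
\liminf_{a\to0}\,a^{-d/4}\sup_{t\ge0}\|U^a(t)-U^0(t)\|_{L^2}>0 .
\end{equation}
\end{theo}

\begin{rema}
For $d=2,3$ the condition $\sigma<2$ is automatic, and the rate in \cite{CLYY} is the implication {\rm(i)}$\Rightarrow${\rm(iii)} at $\sigma=d/2$ for data also small in $H^1$. If $b\neq0$, the range $\sigma\le d/2$ cannot be enlarged: \eqref{sat} applies to $\tau_0=0$ and any small $u_0\ne0$ whose Fourier transform vanishes near the origin.
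\end{rema}

\begin{theo}[Finite-time blow-up]\label{T3}
Let $d=2$. There exist a divergence-free field $u_*\in C_c^\infty(\R^2)$, radial functions $f,\chi\in C_c^\infty(\R^2)$ and $\Lambda_0\ge1$ with the following property. If $b=\pm1$, $a\in[0,1]$, $\Lambda\ge\Lambda_0$ and $\Lambda^{-1}\le\ep\le1$, then the solution of \eqref{OB} with
\[
u_0=\ep u_*,\qquad \tau_0=-b\,(f+\Lambda\chi)\,\Id
\]
has lifespan $T^*\le\Lambda^{-2/3}$, and $\limsup_{t\uparrow T^*}\|\tau(t)\|_{L^\infty}=\infty$.
\end{theo}

\begin{rema}
Thus Theorem \ref{T1} is false without smallness, even if the velocity alone is small. As in \cite{CLYY}, no sign condition is imposed on the stress, and in our example $\Id+2b\tau_0$ is negative on an annulus. We do not settle the large-data problem for nonnegative conformation tensors, or for $|b|<1$.
\end{rema}

\subsection{Difficulties and main ideas}\ \\
\textbf{Case 1: small data.} The stability argument of \cite{CLYY} uses $\na u\in L^1(\R_+;L^\infty)$, which is derived from a decay rate. We prove instead an $L^2$ stability estimate that needs only $\na U\in L^2(\R_+;L^\infty)$ and $U\in L^{d+2}_{t,x}$. It uses a cross term, as in \cite{CWZZ,CLYY}, but of negative order, so that $H^1$ is not needed. High frequencies are handled by a velocity form of the good unknown of \cite{ER15}. A slowly growing weight, in the spirit of frequency envelopes \cite{Tao}, makes the frequency tails small uniformly in $t$ and $a$.

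\noindent\textbf{Case 2: large data.} We use circular flows. Let $Z$ be the radial-radial component of $-(\tau+\frac12\Id)$, and let $\phi=\int_0^tZ\,dt'$.

\textbf{Difficulty (1):} Bounding the solution with no coercive energy. We show that a Schur complement of the stress is a supersolution, and that the curvature of the streamlines feeds it into $Z$. Hence the stress at one time is bounded by a \emph{power} of $\sup\phi$ at a later time.

\textbf{Difficulty (2):} Excluding nonlinear cancellation of the instability. Short waves in the velocity are amplified by $e^{\phi}$. For a suitable lacunary smooth velocity the nonlinear terms are too regular to cancel them, so $\phi$ is bounded by the squared \emph{logarithm} of the stress. These two bounds are incompatible when $Z$ is initially large.

\textbf{Difficulty (3):} Compact support. The sign condition behind (1) fails near infinity. We use the resulting bound on $Z$ and a moving barrier to keep the large values away from the region where the sign changes.

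\subsection{Organization of the paper}
Section 2 collects preliminaries. Section 3 proves Theorems \ref{T1} and \ref{T2}. Section 4, which does not use Section 3, proves Theorem \ref{T3}.

\section{Notations and preliminaries}
\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$. Constants never depend on $a$ or $b$. The $L^p$ norm is $\|\cdot\|_p$, the $L^2$ inner product is $\langle\cdot,\cdot\rangle$, and $\LP$ is the Leray projection. The operators $\Delta_j$, $j\ge-1$, are the inhomogeneous dyadic blocks \cite{BCD}, and $S_j=\sum_{k<j}\Delta_k$. We put $f_L=\Delta_{-1}f$ and $f_H=f-f_L$. For $\sigma>0$, a function $f\in L^2$ lies in $\dot B^{-\sigma}_{2,\infty}$ exactly when $\|\hat f\|_{L^2(|\xi|\le R)}=O(R^\sigma)$.

A \emph{weight} is a sequence with $\omega_{-1}=1$ and $\omega_j\le\omega_{j+1}\le\sqrt2\,\omega_j$. We set
\[
\|f\|_\omega=\sum_{j\ge-1}\omega_j\|\Delta_jf\|_\infty,\qquad
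\|U\|_{X_\omega}=\|U\|_2+\|(\na u,\tau)\|_\omega .
\]
Constants never depend on the weight.

\subsection{Preliminaries}
By ``the solution'' we always mean the one given by the next lemma.

\begin{lemm}[{\cite[Proposition 3.3 and Remark 3.4]{CLYY}}]\label{LWP}
Let $d\ge2$, $a\in[0,1]$ and $U_0\in X$. Then \eqref{OB} has a unique maximal solution $U\in C([0,T^*);X)$ with $\tau\in L^1_{\rm loc}([0,T^*);B^2_{\infty,1})$. If $T^*<\infty$, then $\|u\|_{B^1_{\infty,1}}+\|\tau\|_{B^0_{\infty,1}}$ is unbounded on $[0,T^*)$. If $U_0\in H^k$, then $U\in C([0,T^*);H^k)$.
\end{lemm}

By interpolation $\na\tau\in L^2_{\rm loc}L^\infty$. The stress equation gives $\na\tau\in L^2_{\rm loc}L^2$, and then $\pa_tu\in L^2_{\rm loc}L^2$. This justifies the energy identities below.

\begin{lemm}\label{prod}
For every weight and every divergence-free $u$,
\[
\|fh\|_\omega\lesssim\|f\|_{W^{1,\infty}}\|h\|_\omega,\qquad
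\sum_{j\ge0}\omega_j2^j\|[u\cdot\na,\Delta_j\LP]u\|_\infty\lesssim\|\na u\|_\infty\|\na u\|_\omega .
\]
\end{lemm}
\begin{proof}
If $|j-k|>4$, only frequencies of $f$ of size $2^{\max(j,k)}$ contribute to $\Delta_j(f\Delta_kh)$. Hence $\|\Delta_j(f\Delta_kh)\|_\infty\lesssim2^{-|j-k|}\|f\|_{W^{1,\infty}}\|\Delta_kh\|_\infty$ for all $j,k$. The first bound follows because $\omega_j\le2^{|j-k|/2}\omega_k$.

If $K_j$ is the kernel of $\Delta_j\LP$, then
\[
[u\cdot\na,\Delta_j\LP]h(x)=\int K_j(x-y)\,(u(x)-u(y))\cdot\na h(y)\,dy .
\]
Estimating before and after integration by parts bounds this by $C\|\na u\|_\infty\min(2^{-j}\|\na h\|_\infty,\|h\|_\infty)$. We use this for $h=\Delta_ku$, $k\ge j-4$. For $h=S_{j-4}u$, which vanishes unless $j\ge4$, the commutator equals $-\sum_{|k-j|\le3}\Delta_j\LP(\Delta_ku\cdot\na h)$. Altogether
\[
2^j\|[u\cdot\na,\Delta_j\LP]u\|_\infty\lesssim\|\na u\|_\infty\sum_k2^{-|j-k|}\|\na\Delta_ku\|_\infty,
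\]
and we sum as before.
\end{proof}

We also use three standard parabolic facts; see \cite{BCD,dS,LSU}.
\begin{itemize}
\item[(P1)] $\|e^{t\Delta}\Delta_jf\|_\infty\lesssim e^{-c4^jt}\|\Delta_jf\|_\infty$ for $j\ge0$.
\item[(P2)] Let $\mathcal A=\pa_x^2+\beta_1(x)\pa_x+\beta_0(x)$ with $\beta_i\in C_b^\infty(\R)$. For $0<t\le1$, $p\le q$ and $k+l\le1$,
\[
\|\pa_x^ke^{t\mathcal A}\pa_x^l\|_{L^p\to L^q}\lesssim t^{-\frac12(k+l+\frac1p-\frac1q)}.
\]
On time intervals of length at most one, the solution of $(\pa_t-\mathcal A)f=\pa_xF$, $f(0)=0$, has the maximal regularity $\|\pa_xf\|_{L^4_tL^2_x}\lesssim\|F\|_{L^4_tL^2_x}$.
\item[(P3)] On a unit parabolic cylinder, the sup norms of $f$ and $(\pa_t-\mathcal A)f$ control $\pa_xf$ on any smaller cylinder. For cylinders truncated at the initial time the same holds after adding the $C^2$ norm of the initial value.
\end{itemize}

\section{Global existence and uniform vanishing damping limit in $\R^d$}
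\subsection{Global existence and stability}
For a pair $V=(v,\Sigma)$ and a solution $U$, define
\[
\cE(V)=\|V\|_2^2-2\eta\langle\Sigma,(1-\Delta)^{-1}\na v\rangle,\qquad
\cD(V)^2=\|\na v\|_{H^{-1}}^2+\|\na\Sigma\|_2^2,
\]
\[
g_U=\|\na U\|_\infty^2+\|U\|_{d+2}^{d+2}.
\]
For small $\eta>0$ we have $\cE(V)\sim\|V\|_2^2$. Note also that $\|\na v_L\|_2+\|v_H\|_2\lesssim\cD(V)$.

\begin{prop}\label{stab}
There are $\eta,\delta>0$ with the following property. Let $U$ and $\tilde U$ solve \eqref{OB} with dampings $a$ and $\tilde a$, and let $\|U\|_X,\|\tilde U\|_X\le\delta$ on $[0,T]$. Then $V=U-\tilde U$ satisfies
\[
\frac d{dt}\cE(V)+c\,\cD(V)^2\lesssim(g_U+g_{\tilde U})\,\cE(V)+|a-\tilde a|\,\|\tilde\tau\|_2\,\cE(V)^{1/2}.
\]
\end{prop}
\begin{proof}
Write $\cD=\cD(V)$. We have
\[
\pa_tv=\LP(\dv\Sigma-F),\qquad \pa_t\Sigma=\Delta\Sigma-a\Sigma+D(v)-G+(\tilde a-a)\tilde\tau,
\]
where $F=u\cdot\na v+v\cdot\na\tilde u$ and $G=u\cdot\na\Sigma+v\cdot\na\tilde\tau+Q(\na u,\Sigma)+Q(\na v,\tilde\tau)$.

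The linear terms contribute $-2\|\na\Sigma\|_2^2-2a\|\Sigma\|_2^2$ to $\frac d{dt}\|V\|_2^2$. Their contribution to the derivative of $\langle\Sigma,(1-\Delta)^{-1}\na v\rangle$ is at least
\[
\tfrac12\|\na v\|_{H^{-1}}^2-C(\|\na\Sigma\|_2+a\|\Sigma\|_2)\|\na v\|_{H^{-1}}-C\|\na\Sigma\|_2^2 .
\]
Fixing $\eta$ small, we obtain
\begin{equation}\label{lin}
\frac d{dt}\cE+c\cD^2\lesssim|\langle F,v\rangle|+|\langle G,\Sigma\rangle|+\cD\|(F,G)\|_{H^{-1}}+|a-\tilde a|\|\tilde\tau\|_2\|V\|_2 .
\end{equation}

Put $\mathcal M=\delta\cD+C_\delta(g_U+g_{\tilde U})^{1/2}\|V\|_2$ with $C_\delta\ge1$ large. We claim that the first three terms on the right of \eqref{lin} are $O(\mathcal M\cD)$, with a constant independent of $\delta$. The proposition then follows by fixing $\delta$ small.

Let $f$ be a component of $U$ or $\tilde U$. The H\"older, Gagliardo--Nirenberg and Young inequalities give
\begin{equation}\label{fV}
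\|fV\|_2\lesssim\|f\|_\infty\|v_H\|_2+\|f\|_{d+2}\|V\|_2^{\frac2{d+2}}\cD^{\frac d{d+2}}\lesssim\mathcal M .
\end{equation}
The four transport terms are divergences of such products. So they are $O(\mathcal M)$ in $H^{-1}$, and the two in $G$ contribute $O(\mathcal M\cD)$ to $\langle G,\Sigma\rangle$. Also
\[
|\langle F,v\rangle|=|\langle v\cdot\na\tilde u,v_H\rangle-\langle v\cdot\na v_L,\tilde u\rangle|\lesssim\mathcal M\cD .
\]
Next, $\|Q(\na u,\Sigma)\|_2\lesssim\|\na u\|_\infty\|V\|_2\lesssim\mathcal M$ and $\|Q(\na v_L,\tilde\tau)\|_2\lesssim\delta\cD$. Integrating by parts in the first term and using \eqref{fV},
\[
|\langle Q(\na u,\Sigma),\Sigma\rangle|+|\langle Q(\na v_L,\tilde\tau),\Sigma\rangle|
\lesssim\|u\otimes\Sigma\|_2\|\na\Sigma\|_2+\|\na v_L\|_2\|\tilde\tau\otimes\Sigma\|_2\lesssim\mathcal M\cD .
\]
Finally, $Q(\na v_H,\tilde\tau)$ is a sum of terms $\pa(v_H\tilde\tau)$ and $v_H\pa\tilde\tau$. Its $H^{-1}$ norm is $O(\delta\cD+\|\na\tilde\tau\|_\infty\|V\|_2)$, and its pairing with $\Sigma$ is $O(\delta\cD^2+\cD\|\na\tilde\tau\|_\infty\|V\|_2)$. This proves the claim.
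\end{proof}

\begin{prop}\label{high}
Let $\omega$ be a bounded weight. If $\delta$ is small enough and the solution satisfies $\|U\|_{X_\omega}\le\delta$ on $[0,T]$, then
\[
\sup_{[0,T]}\|U\|_{X_\omega}^2+\int_0^Tg_U\,dt\lesssim\|U_0\|_{X_\omega}^2+\sup_{[0,T]}\|U\|_2^2+\int_0^T\cD(U)^2dt .
\]
\end{prop}
\begin{proof}
Write $\cD=\cD(U)$, $\cR=(-\Delta)^{-1}\LP\dv$ and $G=u\cdot\na\tau+Q(\na u,\tau)$. For $j\ge0$ let $u_j=\Delta_ju$, $\tau_j=\Delta_j\tau$ and $\Gamma_j=u_j+\cR\tau_j$. Since $\cR D(u_j)=-u_j/2$,
\begin{align*}
&(\pa_t+u\cdot\na+\tfrac12)\Gamma_j=(\tfrac12-a)\cR\tau_j-\cR\Delta_jG+u\cdot\na\cR\tau_j+[u\cdot\na,\Delta_j\LP]u,\\
&(\pa_t-\Delta+a)\tau_j=D(u_j)-\Delta_jG .
\end{align*}
Set $H=\sum_{j\ge0}\omega_j2^j\|\Gamma_j\|_\infty$ and $A_k=\sum_{j\ge0}\omega_j2^{kj}\|\tau_j\|_\infty$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|\na u\|_\omega\lesssim\cD+H+A_0,\qquad\|\na\tau\|_\omega\lesssim\cD+A_1,\qquad A_0\le4^{-J}A_2+C_J\cD\quad(J\ge1).
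\end{equation}
By Lemma \ref{prod}, the nonlinear terms of both equations, summed with the weights of $H$ and $A_0$ respectively, are
\[
O\big(\delta(\|\na u\|_\omega+\|\na\tau\|_\omega)\big)=O\big(\delta(\cD+H+A_2)\big).
\]
For a small $c_0>0$ write $\bar F(t)=\int_0^te^{-c_0(t-t')}F(t')\,dt'$, and let $m(t)=e^{-c_0t}\|U_0\|_{X_\omega}+\bar\cD(t)$. We integrate the first equation along the flow and apply (P1) to the second. This gives
\[
H+\bar H\lesssim m+\bar A_0+\delta(\bar H+\bar A_2),\qquad
A_0+\bar A_2\lesssim m+\bar H+\bar A_0+\delta(\bar H+\bar A_2).
\]
Insert the first bound into the second, use \eqref{bern}, and take $J$ large and $\delta$ small. The result is $H+A_0+\bar A_2\lesssim m$. By Young's inequality,
\[
\|m\|_{L^2(0,T)}+\|m\|_{L^\infty(0,T)}\lesssim\|U_0\|_{X_\omega}+\|\cD\|_{L^2(0,T)}.
\]
This bounds $\sup\|U\|_{X_\omega}$ and $\int\|\na u\|_\infty^2$.

For $\na\tau$ we use $A_1^2\le A_0A_2$ and $e^{-c_0(t-t')}m(t')\le m(t)$ for $t'\le t$. They give
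\[
n(t):=\int_0^te^{-2c_0(t-t')}A_1^2\,dt'\lesssim m(t)\bar A_2(t)\lesssim m(t)^2 ,
\]
and $\int_0^TA_1^2=n(T)+2c_0\int_0^Tn$.

Lastly, apply $\|f\|_4^2\lesssim\|f\|_d\|\na f\|_2$ to $u_L$ and $\tau$, and use $\|u_H\|_4^2\le\|u_H\|_\infty\|u_H\|_2$. Since $\|U\|_2+\|U\|_\infty\lesssim1$, we get $\|U\|_{d+2}^{d+2}\lesssim\|U\|_4^4\lesssim\cD^2$.
\end{proof}

\begin{prop}\label{glob}
If $\ep=\|U_0\|_X$ is small enough, the solution is global for every $a\in[0,1]$. There is a weight with $\omega_j\to\infty$, depending only on $U_0$, such that
\begin{equation}\label{gb}
\sup_{t\ge0}\|U\|_{X_\omega}^2+\int_0^\infty g_U\,dt\lesssim\ep^2,\qquad
\sup_{t'\ge t}\|U(t')\|_2^2+\int_t^\infty\cD(U)^2dt'\lesssim\|U(t)\|_2^2 .
\end{equation}
Any two such solutions, with dampings $a$ and $\tilde a$, satisfy
\begin{equation}\label{lip}
\|U(t)-\tilde U(t)\|_2\lesssim\|U_0-\tilde U_0\|_2+|a-\tilde a|\int_0^t\|\tilde\tau\|_2\,dt' .
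\end{equation}
\end{prop}
\begin{proof}
Choose $\omega_j\to\infty$ so slowly that $\|U_0\|_{X_\omega}\le2\ep$, and work first with the bounded weight $\omega^n_j=\min(\omega_j,n)$. Suppose that $\|U\|_{X_{\omega^n}}\le\delta$ on $[0,T]$ and $\int_0^Tg_U\le1$. Proposition \ref{stab} with $\tilde U=0$ gives the second bound in \eqref{gb} on $[0,T]$. Proposition \ref{high} then gives the first, which improves both assumptions when $\ep$ is small. By continuity and Lemma \ref{LWP} the solution is global. Letting $n\to\infty$ proves \eqref{gb}. Estimate \eqref{lip} follows from Proposition \ref{stab} and Gronwall's inequality.
\end{proof}

\subsection{Decay and the uniform vanishing damping limit}
For a solution from Proposition \ref{glob}, put $y(t)=\|U(t)\|_2$ and $\cD=\cD(U)$. Let $\mathcal S^a(t,\xi)$ be the linearized solution operator on the Fourier side. Along it,
\begin{equation}\label{mode}
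\pa_t|\hat U|^2=-2(a+|\xi|^2)|\hat\tau|^2,
\end{equation}
so it is a contraction. The nonlinearity $\mathcal N=-(\LP(u\cdot\na u),\,u\cdot\na\tau+Q)$ satisfies
\begin{equation}\label{Nhat}
|\hat{\mathcal N}(t,\xi)|\lesssim y\,\cD\qquad(|\xi|\le1).
\end{equation}
To see this, write $u\cdot\na u_H$ as a divergence and $Q(\na u_H,\tau)$ as a sum of terms $\pa(u_H\tau)$ and $u_H\pa\tau$, and estimate all products in $L^1$.

The next lemma uses the Fourier splitting of M. E. Schonbek \cite{S85}. Its hypothesis holds trivially when $U_0\in\dot B^{-\sigma}_{2,\infty}$. The weaker form is needed for the converse part of Theorem \ref{T2}.

\begin{lemm}\label{decay}
Let $0<\sigma\le d/2$. Suppose that for some $C_*<\infty$ and all $R\in(0,1]$,
\begin{equation}\label{hyp}
\|\hat U_0\|_{L^2(|\xi|\le R)}\lesssim C_*R^\sigma+R^{d/2}\int_0^{R^{-2}}y\cD\,dt+\ep\,y(R^{-2}),
\end{equation}
with an implicit constant depending only on $d$. If $\ep$ is small in terms of $d$, then
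\[
y(t)\le C(1+t)^{-\sigma/2},\qquad R^{d/2}\int_0^{R^{-2}}y\cD\,dt\le CR^\sigma,\qquad C=C(d,\sigma,C_*).
\]
\end{lemm}
\begin{proof}
By Proposition \ref{stab}, $E=\cE(U)\exp(-C\int_0^tg_U)$ satisfies $E\sim y^2$ and $E'+c\cD^2\le0$. Let $R(t)=(1+t/K)^{-1/2}$ and $\ell(t)=\|\hat U(t)\|_{L^2(|\xi|\le R(t))}$. Since $\cD^2\ge\frac12R^2(y^2-C\ell^2)$, a large $K=K(d)$ gives
\[
\big((K+t)^dE\big)'\lesssim(K+t)^{d-1}\ell^2 .
\]
Hence, for $0<\nu\le\sigma$,
\[
Y_\nu(t):=\sup_{t'\le t}(1+t')^{\nu/2}y(t')\lesssim\ep+\sup_{t'\le t}(1+t')^{\nu/2}\ell(t').
\]
Duhamel's formula, \eqref{Nhat}, \eqref{hyp} and \eqref{gb} give
\[
\ell(t)\lesssim(1+C_*)R^\sigma+R^{d/2}\int_0^ty\cD\,dt'+\ep\,y(t/K).
\]
The last term contributes $O(\ep Y_\nu)$ and is absorbed. Thus, with a constant depending only on $d$,
\begin{equation}\label{Ynu}
Y_\nu(t)\lesssim1+C_*+\sup_{t'\le t}\,(1+t')^{\frac\nu2-\frac d4}\int_0^{t'}y\cD .
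\end{equation}

First take $\nu=\min(\sigma,\frac12)$. By Cauchy--Schwarz, $\int_0^ty\cD\lesssim\ep Y_\nu(t)(1+t)^{(1-\nu)/2}$. As $d\ge2$, the last term of \eqref{Ynu} is absorbed, and $Y_\nu$ is bounded.

Whenever $Y_\nu$ is bounded, \eqref{gb} gives
\begin{equation}\label{dyad}
\int_t^{2t+1}y\cD\,dt'\le C(1+t)^{\frac12-\nu}.
\end{equation}
If $\sigma>\frac12$, this yields $\int_0^ty\cD\le C\log(2+t)$, so \eqref{Ynu} bounds $Y_\nu$ for $\nu=\min(\sigma,\frac34)$. Then \eqref{dyad} shows that $y\cD$ is integrable on $\R_+$, and \eqref{Ynu} bounds $Y_\sigma$. The second assertion follows by summing \eqref{dyad} with $\nu=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U_{0,n}$ be obtained from $U_0$ by smoothly removing the frequencies $|\xi|\lesssim2^{-n}$. Then $\|U_{0,n}\|_X\lesssim\|U_0\|_X$ and $U_{0,n}\to U_0$ in $L^2$. For $\ep_0$ small, Proposition \ref{glob} applies to $U_0$ and all $U_{0,n}$, and Lemma \ref{decay} applies to each $U_{0,n}$. By \eqref{lip} with $a=\tilde a$,
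\[
\limsup_{t\to\infty}\,\sup_a\|U^a(t)\|_2\lesssim\|U_0-U_{0,n}\|_2\xrightarrow[n\to\infty]{}0 .
\]
Using \eqref{lip} again, for every $T>0$,
\[
\sup_{t\ge0}\|U^a-U^0\|_2\lesssim aT+\sup_{a'\in[0,1],\,t\ge T}\|U^{a'}(t)\|_2 .
\]
So both limits in the theorem hold in $L^2$. They hold in $X$ because of \eqref{gb} and the inequality $\|V\|_X\lesssim2^{J(1+d/2)}\|V\|_2+\omega_J^{-1}\|V\|_{X_\omega}$, valid for all $J\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]\ \\
\textbf{Step 1: (i)$\Rightarrow$(ii)$\Rightarrow$(iii).} The first implication is Lemma \ref{decay}. Given (ii), estimate \eqref{lip} and the triangle inequality yield
\[
\|U^a(t)-U^0(t)\|_2\le C\min(at^{1-\sigma/2},\,t^{-\sigma/2})\le Ca^{\sigma/2}.
\]
\textbf{Step 2: (iii)$\Rightarrow$(i).} Let $a\le|\xi|\le1$. For small $\eta$, the quantity
\[
|\hat U|^2-\eta a|\xi|^{-2}\operatorname{Re}\big(\hat\tau:\overline{\widehat{\na u}}\big)
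\]
is comparable to $|\hat U|^2$. By the computation leading to \eqref{lin}, its derivative along the linear flow is at most $-ca|\hat U|^2$. Hence $|\mathcal S^a(t,\xi)|\lesssim e^{-cat}$. On the other hand, \eqref{mode} gives $|\mathcal S^0(t,\xi)\hat U_0|\ge e^{-t|\xi|^2}|\hat U_0|$.

Take $t=R^{-2}$ and $a=LR^2$, with $L$ a large fixed constant and $R\le1/(2L)$. On the annulus $R/2\le|\xi|\le R$ we then have $|\hat U_0|\lesssim|(\mathcal S^a-\mathcal S^0)\hat U_0|$. With $V=(v,\Sigma)=U^a-U^0$, Duhamel's formula gives
\[
|\hat U_0(\xi)|\lesssim|\hat V(R^{-2},\xi)|+\int_0^{R^{-2}}\big(|\hat{\mathcal N}^0|+|\hat{\mathcal N}^a-\hat{\mathcal N}^0|\big)\,dt .
\]
In $\mathcal N^a-\mathcal N^0$, write the transport terms as divergences, and move the derivative off the velocity in $Q(\na v,\tau^a)$ and $Q(\na u^0_H,\Sigma)$. With $\cD_*=\cD(U^a)+\cD(U^0)$, this gives
\[
|\hat{\mathcal N}^a-\hat{\mathcal N}^0|\lesssim\|V\|_2(R+\cD_*)+\cD_*^2 .
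\]
The integral of the right side over $[0,R^{-2}]$ is $O(R^{-1}\sup_t\|V\|_2+1)$. Now use (iii), \eqref{Nhat} and $\max(1,\sigma)\le d/2$. With $y$ and $\cD$ referring to $U^0$,
\begin{equation}\label{ann}
\|\hat U_0\|_{L^2(R/2\le|\xi|\le R)}\lesssim C_*R^\sigma+R^{d/2}\int_0^{R^{-2}}y\cD\,dt .
\end{equation}
The implicit constant depends only on $d$. After enlarging $C_*$, this holds for all $R\le1$.

We sum the squares of \eqref{ann} over $R_n=2^{-n}R$, $n\ge0$. The integrals over $[0,R^{-2}]$ give a geometric series. On $[R^{-2},\infty)$ we use $y\lesssim y(R^{-2})$ and Hardy's inequality,
\[
\sum_{n\ge0}\Big(R_n\int_0^{R_n^{-2}}\cD\Big)^2\lesssim\int_0^\infty\Big(\frac1t\int_0^t\cD\Big)^2dt\lesssim\ep^2 .
\]
This proves \eqref{hyp} for $U^0$. By Lemma \ref{decay} the right side of \eqref{ann} is $O(R^\sigma)$, which is (i).\\
\textbf{Step 3: the lower bound.} Let $\mu=\int\tr\tau_0\,dx+b\|u_0\|_2^2$. The function $\vartheta=\tr\tau$ solves
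\[
(\pa_t-\Delta+a)\vartheta=\dv(2b\,\tau u-\vartheta u)-2b\,u\cdot\dv\tau .
\]
We apply Duhamel's formula on $|\xi|\le t^{-1/2}$ and let $t\to\infty$. By Lemma \ref{decay} with $\sigma=d/2$, the divergence contributes $O(t^{-1/2}\int_0^ty^2)=o(1)$. By \eqref{dyad}, $u\cdot\dv\tau$ is bounded in $L^1(\R_+\times\R^d)$, with tails in time that are small uniformly in $a$. The velocity equation shows that its integral is $-\frac12\|u_0\|_2^2$. Hence, uniformly on $|\xi|\le t^{-1/2}$,
\[
\hat\vartheta^0(t,\xi)=\mu e^{-t|\xi|^2}+o(1),\qquad
|\hat\vartheta^a(t,\xi)|\le Ce^{-L/2}+o(1)\quad\text{for }a=L/t .
\]
Fix $L$ large. For small $a$ and $t=L/a$, the difference is at least $|\mu|/4$ on this ball. Plancherel's identity gives \eqref{sat}.
\end{proof}

\section{Finite-time blow-up in $\R^2$}
\subsection{Circular flows}
If $\tau^\circ$ is the trace-free part of $\tau$, then in two dimensions
\[
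D(u)\tau+\tau D(u)=(D(u):\tau^\circ)\Id+(\tr\tau)D(u).
\]
So reversing the signs of $b$ and $\tr\tau$ preserves \eqref{OB}, up to a change of pressure. We therefore take $b=1$.

Let $r=|x|$, $e_r=x/r$ and $e_\perp=Je_r$, where $J$ is the rotation by $\pi/2$. By Lemma \ref{LWP}, smooth compactly supported data that are equivariant under rotations give a smooth equivariant solution. We write it as
\[
u=v\,e_\perp,\qquad
-\big(\tau+\tfrac12\Id\big)=Z\,e_r\otimes e_r+s\,(e_r\otimes e_\perp+e_\perp\otimes e_r)+W\,e_\perp\otimes e_\perp ,
\]
where $v,Z,s,W$ depend on $(r,t)$.

With $\gamma=v_r-v/r$ we have $\na u=\gamma\,e_\perp\otimes e_r+(v/r)J$. Moreover,
\[
Q-D(u)=-\na u\,(\tau+\tfrac12\Id)-(\tau+\tfrac12\Id)\na u^T,\qquad u\cdot\na\tau=\tfrac vr(J\tau-\tau J).
\]
The terms containing $J$ cancel, and the stress equation becomes
\begin{equation}\label{cart}
(\pa_t-\Delta+a)\tau=-\gamma\big[Z(e_r\otimes e_\perp+e_\perp\otimes e_r)+2s\,e_\perp\otimes e_\perp\big].
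\end{equation}
Put $\cH=\pa_t-\pa_r^2-r^{-1}\pa_r+a$ and $\kappa=2/r^2$. In components,
\begin{equation}\label{sys}
(\cH+\kappa)Z=\kappa W-\tfrac a2,\qquad
(\cH+\kappa)W=\kappa Z-\tfrac a2+2\gamma s,\qquad
(\cH+2\kappa)s=Z\gamma .
\end{equation}
The pressure is radial, so the angular component of the momentum equation gives
\begin{equation}\label{vel}
v_t=-s_r-2s/r,\qquad \gamma_t=-(\pa_r^2+r^{-1}\pa_r-2\kappa)s .
\end{equation}
Hence $w=\gamma+s$, the analogue here of the good unknown of \cite{ER15}, solves the ODE
\begin{equation}\label{ode}
w_t=Z\gamma-as=Zw-(Z+a)s .
\end{equation}
We set $\phi(r,t)=\int_0^tZ(r,t')\,dt'$ and $I=[1,9]$, and fix $\chi\in C_c^\infty((4,6))$ with $0\le\chi\le1$ and $\chi\not\equiv0$.

\subsection{The choice of the initial velocity}
Let $N\ge2$ and $t_0\le1$. We call a smooth solution of \eqref{sys}--\eqref{ode} on $I\times[0,t_0]$ \emph{$N$-admissible} if
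\[
Z\ge0,\qquad |Z|+|Z_r|+|W|+|s|\le N,
\]
and if initially $s=0$ and $Z=W=200+\Lambda\chi$ with $0\le\Lambda\le N$. We write $w_0=w(\cdot,0)$.

The first lemma says that $e^{-\phi}w-w_0$ is one derivative smoother than $w_0$, with bounds polynomial in $N$.

\begin{lemm}\label{gain}
For every integer $M\ge1$ there is $C_M$ with the following property. For any $N$-admissible solution, put $N_M=N+\|w_0\|_{C^M(I)}$ and $g=e^{-\phi}w-w_0$. Then on $[2,8]\times[0,t_0]$,
\[
|\pa_r^{M+1}g|\le N_M^{C_M},\qquad |w_0+g|\le N_M^{C_M}e^{-\phi/3}.
\]
\end{lemm}
\begin{proof}
Let $\varrho(r)=\frac14\operatorname{dist}(r,\pa I)\le1$. For a constant $B\ge N_M$ to be chosen, define the local frequency
\[
K(r,t)=\frac{B}{\varrho(r)}\,e^{\phi(r,t)/(M+2)},
\]
which is nondecreasing in $t$. Write $F\prec G$ if $|F|\le N_M^{C}G$ with $C$ depending only on $M$, and in particular not on $B$. Assume that
\begin{equation}\label{boot}
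|\pa_r^Mw|\le K^{M+2}\quad\text{on }(1,9)\times[0,t_1].
\end{equation}
\textbf{Step 1: local estimates.} We claim that on the same set
\begin{equation}\label{loc}
\pa_r^jw\prec K^{j+2},\qquad \pa_r^{j+1}s\prec K^{j+1},\qquad\pa_r^{j+1}Z\prec K^{j}\qquad(0\le j\le M).
\end{equation}
Fix a point $(\bar r,\bar t)$ and let $K_0=K(\bar r,\bar t)$. Consider the cylinder
\[
|r-\bar r|\le K_0^{-1},\qquad\max(0,\bar t-K_0^{-2})\le t\le\bar t .
\]
It lies over the interior of $I$. Since $|\phi_r|,|\phi_t|\le N\le B$, we have $K\sim K_0$ on it. We use the variables $x=K_0(r-\bar r)$ and $K_0^2(t-\bar t)$, and put $\tilde w=K_0^{-2}w$.

By \eqref{boot}, $\pa_x^M\tilde w\prec1$. Integrating \eqref{vel} in time,
\[
w=w_0+s-(\pa_r^2+r^{-1}\pa_r-2\kappa)\int_0^ts\,dt' .
\]
Thus $|\int\tilde w\psi\,dx|\lesssim N_M\|\psi\|_{C^2}$ for all $\psi\in C_c^\infty(-1,1)$. These two bounds control the Taylor polynomial of $\tilde w$ of degree $M-1$. Hence $\pa_x^j\tilde w\prec1$ for all $j\le M$.

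In the new variables, \eqref{sys} is a system of heat equations for $(Z,W,s)$ with uniformly smooth coefficients. Its right-hand sides are polynomials in $Z,W,s,\tilde w$, because $K_0^{-2}\gamma=\tilde w-K_0^{-2}s$. If the cylinder meets $t=0$, the initial values are $\prec1$ in $C_x^{M+3}$. We differentiate $j=0,\dots,M$ times and apply (P3) successively on shrinking cylinders. This gives $\pa_x^j(Z,W,s)\prec1$ for $j\le M+1$.

Finally, the unscaled derivative $Z_r$ is bounded by $N$ and solves
\[
(\cH+\kappa+r^{-2})Z_r=\kappa W_r+\kappa_r(W-Z).
\]
The rescaled right side is $K_0^{-1}\kappa\,\pa_xW+K_0^{-2}\kappa_r(W-Z)$, and the initial value is $\Lambda\chi'$. The same iteration gives $\pa_x^jZ_r\prec1$ for $j\le M$. This proves \eqref{loc}.\\
\textbf{Step 2: closing the bootstrap.} By \eqref{ode} and \eqref{loc},
\[
\pa_t\big(e^{-\phi}\pa_r^Mw\big)=e^{-\phi}\Big[\sum_{j=1}^M\binom Mj\pa_r^jZ\,\pa_r^{M-j}w-\pa_r^M\big((Z+a)s\big)\Big]\prec e^{-\phi}K^{M+1}\le(B/\varrho)^{M+1}.
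\]
Hence $\pa_r^Mw\prec e^\phi(B/\varrho)^{M+1}\le B^{-1}K^{M+2}$. Take $B=N_M^{A}$ with $A=A(M)$ large. Then \eqref{boot} improves by a factor $\frac12$, and it holds with this factor at $t=0$. Since $\sup_r|\pa_r^Mw|K^{-M-2}$ is continuous in $t$, both \eqref{boot} and \eqref{loc} hold up to time $t_0$.\\
\textbf{Step 3: conclusion.} On $[2,8]$ we have $\varrho\ge\frac14$, and $B$ is now a fixed power of $N_M$. By \eqref{ode}, $g=-\int_0^te^{-\phi}(Z+a)s\,dt'$. By \eqref{loc} and the monotonicity of $K$, we have $\pa_r^j\phi\prec K^j$ for $1\le j\le M+1$. Therefore
\[
\pa_r^{M+1}g\prec\int_0^te^{-\phi}K^{M+1}dt'\prec1,\qquad
w_0+g=e^{-\phi}w\prec e^{-\phi}K^2\prec e^{-\frac M{M+2}\phi}\le e^{-\phi/3}.\qedhere
\]
\end{proof}

We now choose $w_0$ smooth, but with a spectrum that imitates finite regularity over very long ranges of frequencies.

\begin{lemm}\label{seed}
There is $h\in C^\infty(\R)$ such that every $N$-admissible solution with $w_0=\ep h$ and $N^{-1}\le\ep\le1$ satisfies $\phi\lesssim(\log N)^2$ on $[3,7]\times[0,t_0]$.
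\end{lemm}
\begin{proof}
Let $k_j=2^{2^j}$. For integers $2\le j_1<j_2<\cdots$ to be chosen, put $m_j=M$ when $j_M\le j<j_{M+1}$, and define
\[
h(r)=\sum_{j\ge j_1}k_j^{-m_j-\frac12}\cos(k_jr).
\]
Since $m_j\to\infty$, the function $h$ is smooth. Also $\|h\|_{C^M}\lesssim k_{j_M}^M$, so $N_M\lesssim N+k_{j_M}^M$.

Fix $r_0\in[3,7]$ and a time $t\le t_0$, and let $\phi_0=\phi(r_0,t)$. Then $\phi\ge\phi_0-1$ for $|r-r_0|\le1/N$. Take an index $j$, let $M=m_j$, and suppose that $(M+3)\pi/k_j\le1/N$. Choose $r_1$ within $2\pi/k_j$ of $r_0$ with $\cos(k_jr_1)=1$.

We apply to $\ep h=(w_0+g)-g$ the forward difference of order $M+1$ and step $\pi/k_j$ at $r_1$. The $j$-th mode of $h$ is multiplied by $(-2)^{M+1}$. The higher modes are annihilated, because $k_i/k_j$ is an even integer for $i>j$. The $(M+1)$-st derivative of the sum of the lower modes is at most $k_{j_M}^{M+1}+2k_j^{1/4}$. We multiply by $\ep^{-1}(k_j/2)^{M+1}$ and use Lemma \ref{gain} and $\ep^{-1}\le N_M$. The result is
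\[
k_j^{1/2}\le2k_j^{M+1}N_M^{C_M+1}e^{-\phi_0/3}+\big(\tfrac\pi2\big)^{M+1}\big(N_M^{C_M+1}+k_{j_M}^{M+1}+2k_j^{1/4}\big).
\]
If $k_j$ exceeds a large power of $\max(N,k_{j_M})$, the last term is at most $\frac12k_j^{1/2}$, and $e^{\phi_0/3}\le k_j^{M+2}$. So there is a nondecreasing sequence of positive integers $c_M$, independent of the choice of the $j_M$, such that
\begin{equation}\label{impl}
m_j=M\ \text{ and }\ k_j\ge\max(N,k_{j_M})^{2^{c_M}}\quad\Longrightarrow\quad\phi_0\le3(M+2)2^j .
\end{equation}

Now choose the $j_M$ so that
\[
j_{M+1}>j_M+c_M,\qquad 2^{j_M}\ge3(M+3)4^{c_{M+1}}.
\]
Given $N$, let $n\ge j_1$ be the least index with $k_n\ge N$, and let $M=m_n$. If $n+c_M<j_{M+1}$, apply \eqref{impl} with $j=n+c_M$. Otherwise apply it with $j=j_{M+1}+c_{M+1}$, for which $m_j=M+1$. In both cases $j\le n+2c_{M+1}$, so
\[
\phi_0\le3(M+3)4^{c_{M+1}}2^n\le4^n\lesssim(\log N)^2 .\qedhere
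\]
\end{proof}

\subsection{The proof of Theorem \ref{T3}}
Extend $h|_I$ to $\tilde h\in C_c^\infty((0,\infty))$ with $\int_0^\infty\tilde h\,\frac{dr}r=0$, and set
\[
u_*=\Big(r\int_0^r\tilde h(r')\,\frac{dr'}{r'}\Big)e_\perp\in C_c^\infty(\R^2).
\]
Choose $f\in C_c^\infty((0,\infty))$ such that $\bar Z:=f-\frac12$ equals $200$ on $I$. The data of the theorem are then
\[
s=0,\qquad Z=W=\bar Z+\Lambda\chi,\qquad w=w_0=\ep\tilde h\qquad\text{at }t=0 .
\]
Let $T=\Lambda^{-2/3}$, and suppose for contradiction that $T^*>T$. Below, $T$ is small, and no constant depends on $T$, $\ep$ or $a$.

Let $t_*\in(0,T]$ be the largest time such that
\begin{equation}\label{tame}
|w-w_0|+|s|+|Z-\bar Z|+|W-\bar Z|\le1\qquad\text{for }r\notin(3,7),\ 0\le t\le t_* .
\end{equation}
By (P3) and \eqref{vel}, the functions $Z_r,W_r,s_r,v$ are then $O(1)$ on $(I\setminus[2,8])\times[0,t_*]$. Fix $\zeta\in C_c^\infty((1,9))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2,8]$. When we multiply an equation by $\zeta$, all terms containing derivatives of $\zeta$ are $O(1)$. We may then apply (P2), after extending the coefficients smoothly outside $I$. Put
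\[
\Phi(t)=1+\sup_{r\in I}\phi(r,t).
\]
\textbf{Step 1: positivity.} Where $Z>0$, define
\[
\eta=s/Z,\qquad \Pi=s^2/Z,\qquad Y=W-\Pi .
\]
The chain rule gives $\cH\Pi=2\eta\,\cH s-\eta^2\cH Z-2Z\eta_r^2$. On inserting \eqref{sys}, the term $2\gamma s$ cancels from the equation for $Y$:
\[
(\cH+\kappa)Y=\kappa Z-\tfrac a2+2\kappa\Pi+\big(\kappa W-\tfrac a2\big)\eta^2+2Z\eta_r^2 .
\]
On $I$ we have $\frac2{81}\le\kappa\le2$. So as long as $Z,Y\ge100$ on $I$,
\begin{equation}\label{super}
(\pa_t-\Delta+3)Z\ge cW,\qquad(\pa_t-\Delta+3)Y\ge c\,(W\eta^2+Z\eta_r^2).
\end{equation}
By \eqref{tame}, $Z,Y\ge198$ on the parabolic boundary of $I\times[0,t_*]$. The minimum principle gives $Z,Y\ge198e^{-3T}>100$. By continuity, this bound and \eqref{super} hold on all of $I\times[0,t_*]$.\\
\textbf{Step 2: bounds in terms of $\Phi$.} Let $0\le t<t_1\le t_*$ and $\theta=t_1-t$. Define
\[
z=\int\zeta Z\,r\,dr,\qquad y=\int\zeta Y\,r\,dr,\qquad \mathcal J=\int\zeta\,(W\eta^2+Z\eta_r^2)\,r\,dr .
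\]
By \eqref{super} and $W\ge Y$,
\begin{equation}\label{zy}
z'+3z\ge cy-C,\qquad y'+3y\ge c\mathcal J-C .
\end{equation}
Put $\mathcal Y=y(t)+\int_0^t\mathcal J$. For $t'\in[t,t_1]$, the second inequality gives $y(t')\ge c\mathcal Y-C$, and then the first gives $z(t')\ge c(t'-t)\mathcal Y-C$. Since $\int_t^{t_1}z\lesssim\Phi(t_1)$, we conclude that
\begin{equation}\label{mass}
y(t)+\int_0^t\mathcal J\,dt'\lesssim(t_1-t)^{-2}\Phi(t_1).
\end{equation}

Let $Z_*=\sup_{I\times[0,t]}Z$. As $\Pi^2\le ZW\eta^2$, we have $\|\zeta\Pi\|_{L^2_r}^2\le Z_*\mathcal J$ on $[0,t]$. Apply (P2) to $(\cH+\kappa)(\zeta Z)=\kappa\zeta(Y+\Pi)+O(1)$:
\[
\sup_IZ(t)\lesssim\Lambda+\int_0^t(t-t')^{-\frac12}y\,dt'+Z_*^{1/2}\int_0^t(t-t')^{-\frac14}\mathcal J^{1/2}dt' .
\]
By \eqref{mass} at the times $t'$, the first integral is $O(\theta^{-3/2}\Phi(t_1))$. For the second we use Cauchy--Schwarz with
\begin{gather*}
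\int_0^t(t-t')^{-\frac12}(t_1-t')^{-1}dt'\lesssim\theta^{-1/2},\\
\int_0^t(t_1-t')\mathcal J\,dt'=\theta\int_0^t\mathcal J+\int_0^t\Big(\int_0^{t'}\mathcal J\Big)dt'\lesssim\theta^{-1}\Phi(t_1).
\end{gather*}
Also $\Lambda=T^{-3/2}\le\theta^{-3/2}$. The same bounds hold at earlier times, where $\theta$ is larger. Absorbing $Z_*^{1/2}$, we obtain
\begin{equation}\label{Zsup}
Z_*\lesssim\theta^{-3/2}\Phi(t_1).
\end{equation}
\textbf{Step 3: polynomial bounds for the stress.} Let $\mathcal B=\theta^{-2}\Phi(t_1)$. Call a norm over $I\times[0,t]$ \emph{controlled} if it is at most $C\mathcal B^C$. By Step 2 and $\eta^2\le\Pi$, the following are controlled:
\[
Z\in L^\infty_{t,r},\qquad Y\in L^\infty_tL^1_r,\qquad \Pi,\ Z\eta_r\in L^2_{t,r},\qquad\eta\in L^4_{t,r}.
\]
We now apply (P2) and Young's inequality in time to the localized equations. The initial values contribute $O(\Lambda)$.
\begin{itemize}
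\item[(a)] In the $Z$ equation, $\pa_re^{t\mathcal A}$ has norm $O(t^{-7/8})\in L^1_t$ from $L^1$ to $L^4$, and $O(t^{-5/8})\in L^{4/3}_t$ from $L^2$ to $L^4$. So $Z_r\in L^4_{t,r}$ is controlled. Hence so is $s_r=Z\eta_r+Z_r\eta\in L^2_{t,r}$, and by \eqref{vel} so is $v\in L^\infty_tL^2_r$.
\item[(b)] In the $s$ equation, $Z\gamma=(Zv)_r-Z_rv-Zv/r$, with $Zv\in L^\infty_tL^2_r$ and $Z_rv\in L^4_tL^{4/3}_r$. The kernels $t^{-3/4}\in L^1_t$ and $t^{-3/8}\in L^{4/3}_t$ control $s\in L^\infty_{t,r}$. Maximal regularity and the kernel $t^{-5/8}\in L^1_t$ control $s_r\in L^4_tL^2_r$.
\item[(c)] In the $W$ equation, $\gamma s=(vs)_r-vs_r-vs/r$, with $vs\in L^\infty_tL^2_r$ and $vs_r\in L^4_tL^1_r$. The kernels $t^{-3/4}\in L^1_t$ and $t^{-1/2}\in L^{4/3}_t$ control $W\in L^\infty_{t,r}$. The $Z$ equation then controls $Z_r\in L^\infty_{t,r}$.
\end{itemize}
Thus the solution is $N$-admissible on $I\times[0,t]$, with $N=C\mathcal B^C\ge\Lambda\ge\ep^{-1}$.\\
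\textbf{Step 4: a universal bound.} Lemma \ref{seed} and \eqref{tame} give
\[
\Phi(t)\lesssim\big(\log(2\mathcal B)\big)^2\lesssim\mathcal B^{1/16}=\theta^{-1/8}\Phi(t_1)^{1/16}.
\]
Let $m=\sup_{t<t_*}(t_*-t)^{1/4}\Phi(t)$. It is finite, because the solution is smooth on $[0,t_*]$. Taking $t_1=(t+t_*)/2$, we find
\[
(t_*-t)^{1/4}\Phi(t)\lesssim\theta^{\frac14-\frac18-\frac1{64}}m^{1/16}\le m^{1/16}.
\]
Hence $m\lesssim1$. Together with \eqref{Zsup} and \eqref{tame}, this gives
\begin{equation}\label{univ}
\Phi(t)\lesssim(t_*-t)^{-1/4},\qquad\sup_{r>0}|Z(r,t)|\lesssim(t_*-t)^{-7/4}\qquad(0\le t<t_*).
\end{equation}
\textbf{Step 5: confinement.} We show that $t_*=T$. What matters in \eqref{univ} is that $\frac74<2$. From now on let $\theta=t_*-t$ and $\lambda=\theta^{-9/10}$. For small $T$, \eqref{univ} gives $|Z|\le\lambda^2$ everywhere.

Fix a smooth $\psi(r)\in[0,1]$ with $\psi=0$ on $[4,6]$ and $\psi=1$ outside $(3,7)$. For a large constant $A$, define
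\[
\ell(t)=\tfrac14+A\int_0^t\lambda\,dt',\qquad\rho=\exp\big(\lambda(t)(\ell(t)-\psi(r))\big).
\]
Then $\rho_t=(A\lambda^2-\lambda'(\psi-\ell))\rho$, with $0\le\lambda'\le\lambda/\theta$, and $|\Delta\rho|+\rho^{-1}|\Delta\rho^2|\lesssim\lambda^2\rho$. Where $\psi-\ell\le\lambda\theta$, we have $\lambda'(\psi-\ell)\le\lambda^2$. Elsewhere $\rho\le\exp(-\theta^{-4/5})$, so $\lambda'(\psi-\ell)\rho\le1$ for small $T$. Hence, for $A$ large,
\begin{equation}\label{bar}
\min\big(\rho_t,(\pa_t-\Delta)\rho\big)\ge\tfrac A2\lambda^2\rho-1,\qquad(\pa_t-\Delta)\rho^2\ge\tfrac A2\lambda^2\rho^2-2 .
\end{equation}

Let $p=\frac12(Z+W)-\bar Z$ and $q=\frac12(W-Z)$. By \eqref{sys},
\[
\cH p=\gamma s+O(1),\qquad(\cH+2\kappa)q=\gamma s .
\]
Assume that on some interval $[0,t_2]$, $t_2<t_*$, and for all $r$,
\begin{equation}\label{conf}
|w-w_0|,\ |s|\le1+2\rho,\qquad|p|,\ |q|\le1+2\rho^2 .
\end{equation}
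Then $|\gamma|\lesssim1+\rho$ and $|Z|\lesssim\min(\lambda^2,1+\rho^2)\lesssim1+\lambda\rho$. Therefore, with constants independent of $A$,
\[
|\gamma s|\lesssim1+\rho^2,\qquad|Z\gamma|+|s|\lesssim|Z|+|Z|\rho+1+\rho\lesssim1+\lambda^2\rho .
\]
Initially $w-w_0=s=q=0$. Also $0\le p=\Lambda\chi\le\rho^2$ at $t=0$, since $\rho\ge\exp(\frac14T^{-9/10})$ on the support of $\chi$.

The functions $p,q,s$ are bounded on $\R^2\times[0,t_2]$. The function $p$ is smooth on $\R^2$, while $q$ and $s$ vanish at the origin by equivariance. We fix $A$ large and use \eqref{bar}, applying the comparison principle to $p,q,s$ and integrating \eqref{ode}. This gives
\begin{equation}\label{conf2}
|w-w_0|,\ |s|\le Ct+\rho,\qquad|p|,\ |q|\le Ct+\rho^2 .
\end{equation}
For small $T$ this improves \eqref{conf}. By continuity, \eqref{conf2} holds on $[0,t_*)$.

For small $T$ we also have $\ell\le\frac14+10AT^{1/10}\le\frac12$. So $\rho\le\exp(-\frac12T^{-9/10})$ outside $(3,7)$. By \eqref{conf2}, the left side of \eqref{tame} is then at most $\frac12$ up to time $t_*$. Maximality forces $t_*=T$.\\
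\textbf{Step 6: the contradiction.} By \eqref{univ} with $t_*=T$, we have $\Phi(T/2)\lesssim T^{-1/4}$. But $z(0)\gtrsim\Lambda$, so \eqref{zy} gives $z\gtrsim\Lambda$ on $[0,T]$. Hence
\[
\Phi(T/2)\gtrsim\int_0^{T/2}z\,dt\gtrsim\Lambda T=T^{-1/2}.
\]
This is impossible for small $T$. Therefore $T^*\le\Lambda^{-2/3}$ once $\Lambda\ge\Lambda_0$.

It remains to show that $\tau$ is unbounded. Suppose it were bounded on $\R^2\times[0,T^*)$. By \eqref{ode}, $w$ and $\gamma$ would be bounded. By \eqref{cart}, so would $\na\tau$, and with it $Z_r$, $s_r$ and $s/r$. Then \eqref{vel} bounds $v$, and the $r$-derivative of \eqref{ode} bounds $w_r$ and $\gamma_r$. Since $\gamma(0,t)=0$ and $|\na^2u|\lesssim|\gamma_r|+|\gamma|/r$, the pair $(u,\tau)$ would stay bounded in $W^{2,\infty}\times W^{1,\infty}$. This contradicts Lemma \ref{LWP}, and Theorem \ref{T3} is proved.\hfill$\Box$

\section{Conclusion}
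Smallness in $X$ alone gives global solutions of \eqref{OB} and their convergence as $a\to0$, uniformly in time and in the norm of the data. Negative Besov regularity is needed only for a rate, and in the range of Theorem \ref{T2} it is equivalent to that rate. Smallness cannot be dropped when $d=2$ and $b=\pm1$.

The blow-up proof uses the negative sign of the conformation tensor on an annulus. It also uses the cancellation of $\gamma s$ in the equation for $Y$, which is special to $b=\pm1$. It therefore leaves open the large-data problem for nonnegative conformation tensors and for $|b|<1$.

\end{document}
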